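\documentclass[12pt,leqno]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathbf D}
\newcommand{\EE}{\mathscr E}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\mathrm e}
\newcommand{\paral}{/\kern-0.55ex/}
\def\<{\langle} \def\>{\rangle}

\title{\bf A Short Proof Of The Weak Poincar\'e Inequality On Loop Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ornstein-Uhlenbeck Dirichlet form on the based loops in a simply
connected compact Riemannian manifold. Chen, Li and Wu showed that, when the Ricci
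curvature is positive, it satisfies a weak Poincar\'e inequality with rate
$s^{-\alpha}$ for every $\alpha>0$. We give a short proof by resampling the loop on
small time intervals. The proof needs no curvature assumption, and it gives the
smaller rate $\exp\big((\log\frac1s)^\theta\big)$ for any $\theta\in(2/3,1)$.
\end{abstract}

\section{Introduction}

{\bf A.} Throughout, $M$ is a compact connected Riemannian manifold without boundary,
of dimension $n$ and diameter $D$, and $p_t(x,y)$ is the heat kernel of
$\frac12\Delta$. Given $a\in M$, let $\Omega_{a,a}$ be the set of continuous maps
$\omega:[0,1]\to M$ with $\omega(0)=\omega(1)=a$. It carries the pinned Wiener measure
$\p_{a,a}$, the law of the Brownian bridge from $a$ to $a$. A smooth cylinder function
has the form
\begin{equation*}
F(\omega)=f(\omega(s_1),\dots,\omega(s_m)),\qquad 0<s_1<\dots<s_m<1,\quad
f\in C^\infty(M^m).
\end{equation*}

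{\bf B.} Write $\paral_t:T_{\omega(0)}M\to T_{\omega(t)}M$ for stochastic parallel
translation. For an absolutely continuous path $h$ in $T_{\omega(0)}M$ put
$\partial_hF=\sum_i\<\nabla_if,\paral_{s_i}h_{s_i}\>$. The gradient $\D_0F$ in
Bismut's tangent space has norm
\begin{equation}\label{grad}
|\D_0F|=\sup\Big\{\partial_hF:\ h_0=h_1=0,\ \int_0^1|\dot h_t|^2dt\le1\Big\}.
\end{equation}
The form $\int|\D_0F|^2d\p_{a,a}$ is closable \cite{Dr2}. Its closure is the
Ornstein-Uhlenbeck (O-U) Dirichlet form $\EE_{a,a}$, with domain
$\mathscr D(\EE_{a,a})$. With $\Var(F;\mu)$ denoting the variance of $F$ under $\mu$,
we prove the following.

\medskip

{\bf Theorem \ref{main}.} {\it Let $M$ be compact and simply connected, and let
$\theta\in(2/3,1)$. There is $s_0>0$, depending only on $M$ and $\theta$, such that for
all $a\in M$, $s\in(0,s_0)$ and $F\in\mathscr D(\EE_{a,a})$,
\begin{equation*}
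\Var(F;\p_{a,a})\le\exp\Big(\big(\log\tfrac1s\big)^\theta\Big)\,\EE_{a,a}(F,F)
+s\|F\|_\infty^2 .
\end{equation*}
In particular, for any $\alpha>0$ the coefficient of $\EE_{a,a}(F,F)$ can be replaced
by $s^{-\alpha}$, with $s_0$ depending only on $M$ and $\alpha$.}

\medskip

{\bf C. Historical Remark.} For unpinned paths Fang \cite{Fa} obtained a Poincar\'e
inequality from a Clark-Ocone formula; see also \cite{CHL}. For loops such an
inequality can fail even when $M$ is simply connected, by an example of Eberle
\cite{Eb1}. What survives is Aida's weak spectral gap property \cite{Ai1}, which
R\"ockner and Wang \cite{RW} identified with a weak Poincar\'e inequality of
unspecified rate. The rate $s^{-\alpha}$, uniformly in the base point and under strictly
positive Ricci curvature, is the main theorem of Chen, Li and Wu \cite{CLW}. We know of
no other proof of it.

The argument of \cite{CLW} joins a short time variance estimate to an energy barrier
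estimate in finite dimensions, and we keep this division. There the first part runs
through Eberle's dyadic scheme \cite{Eb2}. The second uses his spectral gap and barrier
estimates for discretized loops \cite{Eb3}, which must be made uniform in the end
points. The parts are linked by differentiating bridge expectations in their end
points.

Here the only quantity passed from one step to the next is the mean squared change of
$F$ when the loop is resampled on an interval. So no bridge expectation is
differentiated, and the finite dimensional part involves no gradients, boundary
conditions or Morse theory. Apart from standard stochastic calculus, we use only two
heat kernel estimates and the integration by parts formula for unpinned Brownian
motion.

Several ideas are borrowed. The short time estimate is a form of Aida's Clark-Ocone
argument on small domains \cite{Ai2,Ai3}, which builds on Gong and Ma \cite{GM}.
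Lemma \ref{splice} is the canonical path method of Jerrum and Sinclair \cite{JS},
applied to block dynamics. The control of a variance by an energy barrier, through
chains of small sets, comes from Holley, Kusuoka and Stroock \cite{HKS}. The curvature
assumption is removed by a fact from the work of Nabutovsky and Rotman \cite{NR}: in a
simply connected compact manifold, homotopies need increase length only by an additive
constant. Everything we need from these works is proved below.

Section 2 fixes notation and lists the quoted results. Section 3 treats a short time
interval. Section 4 passes from short intervals to the whole loop, and Section 5
combines the two estimates.

\section{Notation and standard results}

The letters $c,C$ stand for positive constants that depend only on $M$ and may change
from line to line. We fix $a\in M$ and a smooth cylinder function $F$, and write $\p$
and $\E$ for $\p_{a,a}$ and its expectation.

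For a closed interval $I\subset[0,1]$ and a loop $\omega$, let $\Q_{I,\omega}$ be the
law of the loop obtained by replacing $\omega|_I$ with a Brownian bridge having the same
end points. By the Markov property, this is the conditional law of $\p$ given the loop
off the interior of $I$. The function $F_I(\omega)=\int F\,d\Q_{I,\omega}$ depends only
on that part of the loop. Set
\begin{equation*}
V(T)=\sup_{|I|=T}\E(F-F_I)^2=\sup_{|I|=T}\int\Var(F;\Q_{I,\omega})\,\p(d\omega).
\end{equation*}
Our goal is to bound $V(1)=\Var(F;\p)$.

\begin{lem}[\cite{Hs}, \cite{Lu}]\label{heat}
For $0<t\le1$ and $x,y\in M$,
\begin{equation}\label{gauss}
\Big|\log p_t(x,y)+\frac{d(x,y)^2}{2t}\Big|\le C\log\frac2t .
\end{equation}
If $d(x,y)$ is at most half the injectivity radius of $M$, then also
\begin{equation}\label{hess}
\Big\|\nabla_x^2\log p_t(x,y)+\frac1{2t}\nabla_x^2\,d(x,y)^2\Big\|\le C .
\end{equation}
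\end{lem}

The first bound is contained in \cite[Theorem 5.3.4]{Hs}. The second follows from
\cite[Theorem 1.1]{Lu}, by which $(2\pi t)^{n/2}\e^{d^2/2t}p_t$ converges in $C^2$ on
this set, as $t\downarrow0$, to the positive leading heat coefficient; see also
\cite{MS}. Since $\frac12\nabla_x^2d^2=\Id+O(d^2)$, we can fix $r\in(0,1/2]$,
depending only on $M$, such that
\begin{equation}\label{near}
\Big\|t\Big(\tfrac12\Ric_x-\nabla_x^2\log p_t(x,y)\Big)-\Id\Big\|\le\frac14
\qquad\text{if } 0<t\le r,\ d(x,y)\le r .
\end{equation}

Let $\p_x$ be the law of Brownian motion started at $x$. We need the usual exit bound
\begin{equation}\label{exit}
\p_x\Big(\sup_{t\le T}d(x,\omega(t))\ge r/4\Big)\le C\e^{-c/T},\qquad 0<T\le1 .
\end{equation}
It is the exponential martingale inequality for the coordinates of an embedding of $M$
in Euclidean space, which have bounded drift and diffusion coefficients.

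Let $B$ be the anti-development of $\omega$, and put
$\Ric_t=\paral_t^{-1}\Ric_{\omega(t)}\paral_t$. Under $\p_x$, the process $B$ is a
Brownian motion in $T_xM$ that generates the filtration of $\omega$. The next lemma is
the Bismut-Driver formula.

\begin{lem}[\cite{Dr1}, \cite{CHL}]\label{ibp}
Let $G$ be a smooth cylinder function with times in $(0,T]$. Let $h$ be an adapted
process in $T_xM$ with absolutely continuous paths, $h_0=0$ and
$\E_{\p_x}\int_0^T|\dot h_t|^2dt<\infty$. Then
\begin{equation*}
\E_{\p_x}[\partial_hG]
=\E_{\p_x}\Big[G\int_0^T\<\dot h_t+\tfrac12\Ric_th_t,dB_t\>\Big].
\end{equation*}
\end{lem}

\section{The variance on a short time interval}

In the following lemma $\Q$ is the law of the Brownian bridge from $x$ to $y$ on
$[0,T]$, and $|\D_0G|$ is defined by (\ref{grad}) with $[0,T]$ in place of $[0,1]$.

\begin{lem}\label{weighted}
Let $0<T'<T\le r$ and $\mathcal O=\{\sup_{t\le T'}d(\omega(t),y)\le r\}$. There is a
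finite constant $\Lambda=\Lambda(M,T,T')$ such that every Lipschitz cylinder function
$G$ with times in $(0,T']$ satisfies
\begin{equation*}
\Var(G;\Q)\le\E_\Q\big[(4+\Lambda1_{\mathcal O^c})\,|\D_0G|^2\big].
\end{equation*}
\end{lem}

\begin{proof}
The finite dimensional distributions of $\Q$ have bounded densities. By approximation
in $W^{1,2}(M^m)$ we may therefore take $G$ smooth.

{\bf Step (a).} Put $\phi_t=\log p_{T-t}(\cdot,y)$, and let $v_t$ and $A_t$ be the
gradient and Hessian of $\phi_t$ at $\omega(t)$, carried back to $T_xM$ by
$\paral_t^{-1}$. Up to time $T'$, the density of $\Q$ with respect to $\p_x$ is
$\e^{\phi_{T'}(\omega(T'))}/p_T(x,y)$, which is bounded above and away from zero. By
Girsanov's theorem, $\beta_t=B_t-\int_0^tv_u\,du$ is a $\Q$-Brownian motion on
$[0,T']$, and it inherits the martingale representation property from $B$.

We have $\partial_t\phi+\frac12\Delta\phi+\frac12|\nabla\phi|^2=0$. So the formulas of
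It\^o and Weitzenb\"ock give $dv_t=A_t\,d\beta_t+\frac12\Ric_tv_t\,dt$. Hence, for $h$
as in Lemma \ref{ibp},
\begin{equation*}
\<v_{T'},h_{T'}\>=\int_0^{T'}\<A_th_t,d\beta_t\>
+\int_0^{T'}\<\dot h_t+\tfrac12\Ric_th_t,v_t\>\,dt .
\end{equation*}
Lemma \ref{ibp}, applied to $G\e^{\phi_{T'}(\omega(T'))}$, reads
\begin{equation*}
\E_\Q\big[\partial_hG+G\<v_{T'},h_{T'}\>\big]
=\E_\Q\Big[G\int_0^{T'}\<\dot h_t+\tfrac12\Ric_th_t,\,d\beta_t+v_t\,dt\>\Big].
\end{equation*}
With $K_t=\frac12\Ric_t-A_t$, the two identities give
\begin{equation}\label{bridgeibp}
\E_\Q[\partial_hG]=\E_\Q\Big[G\int_0^{T'}\<\dot h_t+K_th_t,d\beta_t\>\Big].
\end{equation}

{\bf Step (b).} Write $G-\E_\Q G=\int_0^{T'}\<\xi_t,d\beta_t\>$, and let $h$ solve
$\dot h+Kh=\xi$ on $[0,T']$ with $h_0=0$. On $(T',T]$ let $h$ go linearly to $0$, and
put $\xi=0$. Below, $\|\cdot\|$ is the norm of $L^2[0,T]$. Since $K$ is bounded on
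$[0,T']$, Gronwall's lemma gives $\|\dot h\|^2\le\Lambda\|\xi\|^2$ for some
$\Lambda=\Lambda(M,T,T')$. In particular (\ref{bridgeibp}) applies, and
\begin{equation}\label{dual}
\E_\Q\|\xi\|^2=\Var(G;\Q)=\E_\Q[\partial_hG]\le\E_\Q\big[\,|\D_0G|\,\|\dot h\|\,\big].
\end{equation}

On $\mathcal O$ there is a better bound. Let $\zeta_t=h_t/(T-t)$. The function
\begin{equation*}
|\dot h_t+\zeta_t|^2-|\dot h_t|^2=\frac d{dt}\,\frac{|h_t|^2}{T-t}
\end{equation*}
has integral zero over $[0,T]$. Thus $\|\dot h+\zeta\|=\|\dot h\|$, and the triangle
inequality gives $\|\zeta\|\le2\|\dot h\|$. The difference $\dot h+\zeta-\xi$ equals
$(\Id-(T-t)K_t)\zeta_t$ on $[0,T']$ and vanishes afterwards. So on $\mathcal O$, by
(\ref{near}),
\begin{equation*}
\|\dot h\|=\|\dot h+\zeta\|\le\|\xi\|+\tfrac14\|\zeta\|\le\|\xi\|+\tfrac12\|\dot h\| .
\end{equation*}
Altogether $\|\dot h\|^2\le(4+\Lambda1_{\mathcal O^c})\|\xi\|^2$. Insert this in
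(\ref{dual}) and use the Cauchy-Schwarz inequality.
\end{proof}

\begin{prp}\label{local}
For $0<T\le r$,
\begin{equation*}
V(T)\le16\,\EE_{a,a}(F,F)+C\e^{-c/T}\|F\|_\infty^2 .
\end{equation*}
\end{prp}

\begin{proof}
Fix an interval $I$ of length $T$ and the loop outside it, and shift time so that $I$
becomes $[0,T]$. Then $F$ is a cylinder function of a bridge, with law $\Q$ and final
point $y$, and its times lie in $(0,T']$ for some $T'<T$. Put
\begin{equation*}
\varrho_m=\max_{1\le j\le2^m}d\big(\omega(j2^{-m}T'),y\big),\qquad
\Psi_m=\min\{1,(2-2\varrho_m/r)^+\}.
\end{equation*}
The $\varrho_m$ increase to $\varrho=\sup_{t\le T'}d(\omega(t),y)$. On
$\{\varrho<r/2\}$ we have $\Psi_m=1$ and $\D_0\Psi_m=0$. Also $|\D_0\Psi_m|\le2/r$
almost surely, because $|h_t|\le\|\dot h\|$ when $h_0=0$.

Apply Lemma \ref{weighted} to $F\Psi_m$. Its gradient is bounded uniformly in $m$ and
vanishes on the events $\{\varrho_m>r\}$, which increase to $\mathcal O^c$. So the term
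containing $\Lambda$ tends to zero as $m\to\infty$. Since
$\Var(F;\Q)\le2\Var(F\Psi_m;\Q)+2\|F\|_\infty^2\Q(\varrho\ge r/2)$, we obtain
\begin{equation*}
\Var(F;\Q)\le16\,\E_\Q|\D_0F|^2+C\|F\|_\infty^2\,\Q(\varrho\ge r/2).
\end{equation*}

The gradient here is taken over $I$. It is no larger than the gradient over $[0,1]$,
as it amounts to restricting the supremum in (\ref{grad}) to paths $h$ vanishing
outside $I$. Averaging over the loop outside $I$ gives
\begin{equation*}
\E(F-F_I)^2\le16\,\EE_{a,a}(F,F)
+C\|F\|_\infty^2\,\p\big(\operatorname{diam}\omega(I)\ge r/2\big).
\end{equation*}
To bound the last probability we may assume $I\subset[0,3/4]$, since $T\le1/2$ and
$\p$ is invariant under time reversal. Up to time $3/4$ the density of $\p$ with
respect to $\p_a$ is $p_{1/4}(\omega(3/4),a)/p_1(a,a)\le C$. The Markov property and
(\ref{exit}) now give the bound $C\e^{-c/T}$.
\end{proof}

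\section{An estimate over discretized bridges}

The Dirichlet form plays no role in this section. We only compare $V$ at different
time scales.

\begin{prp}\label{global}
Let $M$ be simply connected. For every integer $k\ge2$,
\begin{align}
V(1)&\le\e^{Ck}\,V(1/k),\label{first}\\
V(1/k)&\le k^{Ck^2}\Big(V(2/k^3)+\e^{-k^3/2}\|F\|_\infty^2\Big).\label{second}
\end{align}
\end{prp}

Both bounds come from one lemma. Take an interval $J=[t_0,t_l]\subset[0,1]$ with grid
points $t_i=t_0+i\tau$, where $l\ge2$. Fix a loop $\omega$, and put $\Q=\Q_{J,\omega}$,
$z_0=\omega(t_0)$ and $z_l=\omega(t_l)$. The \emph{skeleton} of a loop is the vector
$z=(z_1,\dots,z_{l-1})$ of its values at $t_1,\dots,t_{l-1}$. Under $\Q$ it has law
\begin{equation*}
\mu(dz)=\frac1{p_{l\tau}(z_0,z_l)}\prod_{i=1}^lp_\tau(z_{i-1},z_i)\,dz .
\end{equation*}
Given a probability measure $\nu$ on $M^{l-1}$, draw a skeleton from $\nu$, join
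consecutive points by independent Brownian bridges, and follow $\omega$ outside $J$.
Call the law of this loop $\Q_\nu$. Then $\Q_\mu=\Q$, and $\nu\le A\mu$ implies
$\Q_\nu\le A\Q$. Define
\begin{equation*}
\delta(\nu,\nu')=\|F(Z)-F(Z')\|_{L^2},\qquad
\eta^2=\sum_{i=1}^{l-1}\int\big(F-F_{[t_{i-1},t_{i+1}]}\big)^2d\Q ,
\end{equation*}
where $Z,Z'$ are independent with laws $\Q_\nu,\Q_{\nu'}$. Note that $\delta$ obeys the
triangle inequality. Also, as a function of $\omega$,
\begin{equation}\label{eta}
\E\,\eta^2\le l\,V(2\tau).
\end{equation}
Finally, let $z,z'$ be the skeletons of $Z,Z'$. For $1\le i\le l$, the $i$th
\emph{splice} of $\nu$ and $\nu'$ is the law of
$(z'_1,\dots,z'_{i-1},z_i,\dots,z_{l-1})$. The first splice is $\nu$ and the last is
$\nu'$.

\begin{lem}\label{splice}
If all splices of $\nu$ and $\nu'$ are at most $A\mu$, then
$\delta(\nu,\nu')\le3l\sqrt A\,\eta$.
\end{lem}

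\begin{proof}
Let $Z^i$ follow $Z'$ up to time $t_{i-1}$, then a fresh Brownian bridge from
$Z'(t_{i-1})$ to $Z(t_i)$, and then $Z$ from time $t_i$ on. Its law is $\Q_{\nu_i}$,
where $\nu_i$ is the $i$th splice. So each term of the sequence $Z,Z^1,\dots,Z^l,Z'$
has law at most $A\Q$. Two consecutive terms $Y,Y'$ agree off the interior of one of
the intervals $I=[t_{i-1},t_{i+1}]$, and hence $F_I(Y)=F_I(Y')$. It follows that
\begin{equation*}
\|F(Y)-F(Y')\|_{L^2}\le\|(F-F_I)(Y)\|_{L^2}+\|(F-F_I)(Y')\|_{L^2}\le2\sqrt A\,\eta .
\end{equation*}
Sum over the $l+1$ consecutive pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
{\bf Step (a).} Take $J=[0,1]$, $l=2k$, $\tau=1/(2k)$ and $\nu=\nu'=\mu$. The density
of the $i$th splice with respect to $\mu$ is
\begin{equation*}
\frac{p_{1-t_{i-1}}(z_{i-1},a)\;p_{t_i}(a,z_i)}{p_1(a,a)\;p_\tau(z_{i-1},z_i)} .
\end{equation*}
All four times lie in $[\tau,1]$, so this is at most $\e^{Ck}$ by (\ref{gauss}). As
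$2V(1)=\delta(\mu,\mu)^2$, Lemma \ref{splice} and (\ref{eta}) prove (\ref{first}).

{\bf Step (b).} Now let $J$ be any interval of length $1/k$, and take $l=k^2$ and
$\tau=k^{-3}$. We write $X\preceq Y$ for $X\le k^{Ck^2}Y$, and $X\asymp Y$ if also
$Y\preceq X$. For $z\in M^{l-1}$ put
\begin{equation}\label{energy}
H(z)=\sum_{i=1}^ld(z_{i-1},z_i)^2,\qquad w(z)=\e^{-H(z)/2\tau}.
\end{equation}
By (\ref{gauss}), the density of $\mu$ is $\asymp w$. If each coordinate of $z$ moves
by at most $3\tau$, then $H$ changes by at most $12Dl\tau$, so
\begin{equation}\label{slow}
w(z')\asymp w(z)\qquad\text{whenever }\max_id(z_i,z_i')\le3\tau .
\end{equation}
Let the \emph{box} $U_z$ be the product of the open balls of radius $\tau$ about
$z_1,\dots,z_{l-1}$, and let $\nu_z$ be the normalized volume on $U_z$. A ball of
radius $\tau$ has volume between $c\tau^n$ and $C\tau^n$, so $U_z$ has volume
$\asymp1$. Therefore
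\begin{equation}\label{box}
1_{U_z}\,\mu\asymp w(z)\,\nu_z .
\end{equation}

Since $C\tau^{-n}$ balls of radius $\tau$ cover $M$, there is a set
$\mathcal Z\subset M^{l-1}$ with $\#\mathcal Z\preceq1$ whose boxes cover $M^{l-1}$.
Let $z^*$ minimize $H$ over $\mathcal Z$. By (\ref{box}),
\begin{equation}\label{sum}
\Var(F;\Q)\le\delta(\mu,\nu_{z^*})^2\preceq\sum_{z\in\mathcal Z}
w(z)\,\delta(\nu_z,\nu_{z^*})^2 .
\end{equation}
Each term with $H(z)>1$ is at most $4\e^{-k^3/2}\|F\|_\infty^2$.

{\bf Step (c).} Let $z\in\mathcal Z$ have $H(z)\le1$. Lemma \ref{barrier} below, with
$b=H(z)$, gives a continuous curve from $z$ to $z^*$ in $M^{l-1}$ on which
$H\le H(z)+C/k$. Thus $w(z)\preceq w$ on the curve.

The boxes with centres in $\mathcal Z$ that meet this curve form a finite open cover of
it. By connectedness, there are centres $z=z^0,z^1,\dots,z^m=z^*$ of such boxes, with
$1\le m\le\#\mathcal Z$, for which consecutive boxes intersect. A splice of $\nu_{z^j}$
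and $\nu_{z^{j+1}}$ equals $\nu_{\hat z}$, where $\hat z$ takes each of its coordinates
from $z^j$ or $z^{j+1}$. Coordinate by coordinate, $\hat z$ is within $2\tau$ of $z^j$,
and so within $3\tau$ of a single point of the curve. By (\ref{box}) and (\ref{slow}),
\begin{equation*}
\nu_{\hat z}\preceq w(\hat z)^{-1}\mu\preceq w(z)^{-1}\mu .
\end{equation*}
Lemma \ref{splice} and the triangle inequality give
\begin{equation*}
w(z)\,\delta(\nu_z,\nu_{z^*})^2\preceq m^2l^2\eta^2\preceq\eta^2 .
\end{equation*}
Hence (\ref{sum}) yields $\Var(F;\Q)\preceq\eta^2+\e^{-k^3/2}\|F\|_\infty^2$, with
constants independent of $J$ and $\omega$. Integrating in $\omega$ and using
(\ref{eta}) proves (\ref{second}).
\end{proof}

It remains to bound the energy barrier. This is the only place where the topology of
$M$ enters.

\begin{lem}\label{barrier}
Let $M$ be simply connected. There is a constant $S$, depending only on $M$, with the
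following property. For all $l\ge2$, $z_0,z_l\in M$ and $b\ge0$, and with $H$ as in
(\ref{energy}), any two points of $\{H\le b\}\subset M^{l-1}$ are joined by a
continuous curve on which $H\le(\sqrt b+S/\sqrt l)^2$.
\end{lem}

\begin{proof}
Let $\Gamma_L=\Gamma_L(x,y)$ be the set of $1$-Lipschitz maps $\gamma:[0,\infty)\to M$
with $\gamma(0)=x$ and $\gamma=y$ on $[L,\infty)$. Give it the uniform distance.

{\bf Step (a).} \emph{There is $S\ge D+1$, independent of $x$ and $y$, such that any
$\gamma_0,\gamma_1\in\Gamma_{D+1}$ are joined by a curve in $\Gamma_S$.}

On the boundary of $R=[0,1]\times[0,D+1]$ define $\varphi(i,t)=\gamma_i(t)$ for
$i=0,1$, $\varphi(u,0)=x$ and $\varphi(u,D+1)=y$. We claim that $\varphi$ has a
$\lambda$-Lipschitz extension $R\to M$, where $\lambda\ge1$ depends only on $M$.

Embed $M$ in some $\R^q$, and let $\Pi$ be a smooth retraction onto $M$ of an open set
containing all points within distance $2\varepsilon$ of $M$. The maps $\varphi$, over
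all choices of $x,y,\gamma_0,\gamma_1$, have a common Lipschitz constant. By the
Arzel\`a-Ascoli theorem, finitely many of them are $\varepsilon/2$-dense in this family.
Extend these continuously to maps $R\to M$, using simple connectivity, and approximate
the extensions to within $\varepsilon/2$ by smooth maps $\Phi_j:R\to\R^q$. For any
$\varphi$ there is then a $j$ with $|\varphi-\Phi_j|\le\varepsilon$ on $\partial R$.
Extend $\varphi-\Phi_j$ from $\partial R$ to a map $\psi$ that vanishes at the centre
of $R$ and is linear along rays from it. Then $|\psi|\le\varepsilon$, and
$\Pi\circ(\Phi_j+\psi)$ extends $\varphi$ with a uniformly bounded Lipschitz constant.
This proves the claim.

Denote the extension again by $\varphi$, and put $S=\lambda(D+1)$. The paths
$t\mapsto\varphi(u,\min\{t/\lambda,D+1\})$, $0\le u\le1$, join
$\gamma_0(\cdot/\lambda)$ to $\gamma_1(\cdot/\lambda)$ in $\Gamma_S$. The paths
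$\gamma_i(\cdot/\kappa)$, $1\le\kappa\le\lambda$, join these to $\gamma_0$ and
$\gamma_1$.

{\bf Step (b).} \emph{For every $L$, any two elements of $\Gamma_L$ are joined by a
curve in $\Gamma_{L+S}$.}

Let $L>D+1$ and $\gamma\in\Gamma_L$. Insert a pause at time $D+1$, and lengthen it
continuously until it ends at time $S$. Using Step (a), deform the part of the path on
$[0,S]$ into a minimizing unit speed geodesic from $x$ to $\gamma(D+1)$ followed by a
pause. This geodesic arrives by time $D$, so we can shorten the pause continuously
until it ends at time $D$. We have moved $\gamma$ into $\Gamma_{L-1}$ without leaving
$\Gamma_{L+S}$. Repeat until the path lies in $\Gamma_{D+1}$, where Step (a) applies.

{\bf Step (c).} Take $x=z_0$, $y=z_l$, $L=\sqrt{lb}$ and $L'=L+S$. The map
$\pi(\gamma)=\big(\gamma(iL'/l)\big)_{i=1}^{l-1}$ is continuous on $\Gamma_{L'}$ and
takes values in
\begin{equation*}
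W=\{H\le L'^2/l\}=\{H\le(\sqrt b+S/\sqrt l)^2\}.
\end{equation*}
If $H(z)\le b$, join $z_0,\dots,z_l$ by minimizing unit speed geodesics. By the
Cauchy-Schwarz inequality the resulting path $\gamma_z$ lies in $\Gamma_L$. We have
$z_i=\gamma_z(\sigma_i)$, where $\sigma_0=0$ and
$\sigma_i-\sigma_{i-1}=d(z_{i-1},z_i)$. Move each $\sigma_i$, $0\le i\le l$, linearly
to $iL'/l$. The points $\gamma_z(\sigma_0)=x$ and $\gamma_z(\sigma_l)=y$ stay fixed,
and by convexity $\sum_i(\sigma_i-\sigma_{i-1})^2$ stays at most $L'^2/l$. As
$\gamma_z$ is $1$-Lipschitz, this joins $z$ to $\pi(\gamma_z)$ in $W$. By Step (b), any
two of the points $\pi(\gamma_z)$ are joined in $W$.
\end{proof}

\section{The Main Theorem}

\begin{thm}\label{main}
Let $M$ be compact and simply connected, and let $\theta\in(2/3,1)$. There is $s_0>0$,
depending only on $M$ and $\theta$, such that for all $a\in M$, $s\in(0,s_0)$ and
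$F\in\mathscr D(\EE_{a,a})$,
\begin{equation}\label{wpi}
\Var(F;\p_{a,a})\le\exp\Big(\big(\log\tfrac1s\big)^\theta\Big)\,\EE_{a,a}(F,F)
+s\|F\|_\infty^2 .
\end{equation}
In particular, for any $\alpha>0$ the coefficient of $\EE_{a,a}(F,F)$ can be replaced
by $s^{-\alpha}$, with $s_0$ depending only on $M$ and $\alpha$.
\end{thm}

\begin{proof}
Let $F$ be a smooth cylinder function. Propositions \ref{global} and \ref{local} give
constants $c,C$, depending only on $M$, such that for every integer $k$ with
$2/k^3\le r$,
\begin{equation*}
\Var(F;\p_{a,a})\le k^{Ck^2}\Big(\EE_{a,a}(F,F)+\e^{-ck^3}\|F\|_\infty^2\Big).
\end{equation*}
Choose $k=\big\lceil(\frac2c\log\frac1s)^{1/3}\big\rceil$. If $s$ is small enough, in
terms of $M$ and $\theta$ only, then $2/k^3\le r$ and
\begin{equation*}
Ck^2\log k\le\big(\log\tfrac1s\big)^\theta\le\log\tfrac1s .
\end{equation*}
Since $\e^{-ck^3}\le s^2$, this proves (\ref{wpi}) for $F$.

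Now let $F\in\mathscr D(\EE_{a,a})$. We may assume that $F$ is bounded. Take smooth
cylinder functions $F_j\to F$ in the form norm. For $\varepsilon>0$, let $\chi$ be a
smooth function with $|\chi'|\le1$, $|\chi|\le\|F\|_\infty+\varepsilon$, and
$\chi(t)=t$ for $|t|\le\|F\|_\infty$. Then $\chi(F_j)\to F$ in $L^2$, and
$\EE_{a,a}(\chi(F_j),\chi(F_j))\le\EE_{a,a}(F_j,F_j)$. Apply (\ref{wpi}) to
$\chi(F_j)$, and let $j\to\infty$ and then $\varepsilon\to0$.

For the last assertion take $\theta=3/4$, and note that
$(\log\frac1s)^{3/4}\le\alpha\log\frac1s$ when $s\le\exp(-\alpha^{-4})$.
\end{proof}

\end{document}
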